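\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{all}{}
\newcommand{\ka}{{\sf k}}
\newcommand{\B}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Transitive algebraic transformation groups of surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to biregular isomorphism, all connected algebraic groups acting faithfully and transitively on a surface over an algebraically closed field of characteristic $p>0$. Nothing is assumed about $p$, the dimension of the group, multiple transitivity or separability. Apart from a short list, the groups are imprimitive with affine lines as blocks. When the blocks form an affine or a projective line, the groups correspond to systems of differential equations in the Hasse derivatives and the Frobenius map, whose compatibility conditions need hold only up to constants. As a consequence we obtain the conjugacy classes of all connected algebraic subgroups of the plane Cremona group.
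\end{abstract}

\paragraph{} Lie listed the transitive groups of the complex plane in 1880 (see \cite{Lie}, and \cite{Draisma} for a modern table). Nearly all of them are imprimitive, and the typical one permutes the solutions of a linear differential equation with constant coefficients. Global versions of the list are given in \cite{Mostow}, \cite{HL} and \cite{McKay}. For algebraic groups in positive characteristic only parts of the corresponding picture seem to be known. The maximal groups are determined in \cite{Fong}, following Enriques \cite{Enriques}, and the homogeneous varieties of semisimple groups of rank one in \cite{Knop}. For solvable groups the underlying varieties are known \cite{Ros2,Brion}, but not the actions. Bartolone, Di Bartolo and Strambach \cite{BDS} began a classification of imprimitive algebraic groups by imposing three conditions of sharp transitivity. These force a solvable group of dimension $4$ acting on a plane, and already there several families occur that have no counterpart in characteristic $0$.

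Here we solve Lie's problem for algebraic groups in characteristic $p$ without any such condition. The Main Theorem (\ref{main}) gives all transitive groups of surfaces, and Theorem \ref{iso} decides when two of them are isomorphic. The central case is that of a unipotent group of maps $(x,y)\mapsto(x+t,y+f(x))$. We show that such a group is the group of symmetries of exactly one closed system of equations $a\,y=g(x)$, where the operators $a$ are polynomials in the Hasse derivatives and in the Frobenius map. The system may have no solution: its compatibility conditions are required only modulo constants. This accounts for the non-split extensions, in particular for those in \cite{BDS}. A torus adds a grading to the system, and a non-solvable group is recovered from the system of its Borel subgroup.

The answer is a parametrization by modules and not a finite table. This cannot be avoided: there are families with arbitrarily many moduli among the groups of dimension $4$, and also among the non-solvable groups (Remark \ref{ex}). For groups containing a $2$-dimensional torus the parameters are finite sets of integers.

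Several ingredients have older models. The duality in \S2 combines the classical duality for vector groups \cite{DG} with the idea behind Macaulay's inverse systems and the fundamental principle of Ehrenpreis and Palamodov. The passage to a Borel subgroup in \S3 is a geometric form of the restriction theorem of \cite{CPSK}. The short lists of Propositions \ref{nonaff} and \ref{unruled} are essentially known (compare \cite{Fong,Knop}), and we prove them for completeness. For the general theory we refer to \cite{Ros1} and \cite{Humphreys}.

\paragraph{$\bf\S1.$} The field $\ka$ is algebraically closed of characteristic $p>0$. Algebraic groups are smooth, and subgroups are closed and reduced unless we call them subgroup schemes. A {\it homogeneous surface} is a pair $(G,\Omega)$, where $G$ is a connected algebraic group acting transitively on a surface $\Omega$, with trivial scheme-theoretic kernel. (Dividing by an infinitesimal kernel does not change a permutation group.) An {\it isomorphism} is an isomorphism of surfaces which conjugates one group to the other. A subgroup centralizing a transitive subgroup acts freely, because its stabilizer schemes all coincide.

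The faithful transitive actions of connected affine groups on curves are those of $\Ga$ and $\Gm$ on themselves, of $\Aff=\Ga\rtimes\Gm$ on $\A^1$, and of $\PGL_2$ on $\PP^1$. We use two theorems of Rosenlicht (\cite{Ros1,Ros2}, see also \cite{Brion}):
\begin{itemize}
\item[(R1)] if a connected solvable affine group $B$ acts on an irreducible variety $X$, then $\ka(X)$ is purely transcendental over $\ka(X)^B$;
\item[(R2)] over any field, a homogeneous variety of a split unipotent group is an affine space.
\end{itemize}

\begin{all}{\bf Proposition:}\label{nonaff}
If $G$ is not affine, then either $G$ is commutative and acts on itself by translations, or $(G,\Omega)$ is $(E\times\Aff,E\times\A^1)$ or $(E\times\PGL_2,E\times\PP^1)$ for an elliptic curve $E$.
\end{all}

\pf By \cite{Ros1} we have $G=G_0E$, where $G_0$ is the largest connected affine subgroup and $E$ is the connected centre. The group $E$ acts freely. If $\dim E=2$, then $E$ is transitive and $G=E$. Otherwise $E$ is an elliptic curve and $G_0$ is not commutative. The centralizer of a transitive affine group is affine, so $G_0$ is not transitive. Let the curve $Y$ be one of its orbits. Since $EY=\Omega$, the action of $G_0$ on $Y$ is faithful, so $G_0$ is $\Aff$ or $\PGL_2$. In both cases the fixed scheme of a stabilizer is a single reduced point. Hence the subgroup scheme of $E$ preserving $Y$ fixes that point and is trivial. Therefore $E\times Y\to\Omega$ is an isomorphism.\B

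From now on $G$ is affine. A {\it ruling} of $(G,\Omega)$ is the system of blocks formed by the orbits of a connected normal unipotent subgroup whose orbits are curves.

We need three bundles with fibre $\A^1$. The automorphisms of $\A^1\times\A^1\to\A^1$ are the maps
\begin{equation}\label{J}
(x,y)\mapsto(\alpha x+t,\ \beta y+f(x)),\qquad f\in\ka[x].
\end{equation}
Those of $\Gm\times\A^1\to\Gm$ are the maps
\begin{equation}\label{Jm}
(x,y)\mapsto(\alpha x^{\pm1},\ \beta x^jy+f(x)),\qquad j\in\Z,\ f\in\ka[x,x^{-1}].
\end{equation}
Let $\TT$ be the torus of all maps $(\alpha,\beta):(x,y)\mapsto(\alpha x,\beta y)$, and put $Z=\{(1,\beta)\}$. The third bundle is $\cO(n)\to\PP^1$, $n\ge0$. Its sections form the space $\ka[x]_n$ of polynomials of degree at most $n$. Let $S_n$ be the image of $\SL_2$ acting by
$$(x,y)\mapsto\Big(\frac{ax+b}{cx+d},\ \frac y{(cx+d)^n}\Big),$$
and let $T_n=\{(s^2,s^n):s\in\ka^*\}$ be its diagonal torus. The automorphism group of the affine bundle $\cO(n)$ is $\Gamma_n=\ka[x]_n\rtimes S_nZ$.

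For a group $G$ of automorphisms of one of these bundles, $N$ denotes the subgroup of all elements of the form $(x,y)\mapsto(x,y+f(x))$. We regard $N$ as an additive group of functions $f$. It need not be a linear space, nor connected.

\begin{all}{\bf Proposition:}\label{bundle}
A ruling of $(G,\Omega)$ consists of the fibres of one of these three bundles, $G$ is an algebraic group of automorphisms of the bundle, and $\dim N>0$. Conversely, a connected algebraic group of bundle automorphisms which is transitive on the base and has $\dim N>0$ is transitive, and the fibres form a ruling.
\end{all}

\pf Let $V$ define the ruling and let $H$ be a stabilizer scheme. The map $\Omega=G/H\to C=G/VH$ is smooth, its fibres are the $V$-orbits, and $C$ is $\A^1$, $\Gm$ or $\PP^1$. By (R2) the generic fibre is an affine line. So $\Omega$ is a trivial $\A^1$-bundle over a dense open subset of $C$, and by homogeneity it is locally trivial everywhere. Over a reduced base the automorphisms of $\A^1$ are affine maps. Hence $\Omega$ is a torsor under a line bundle $L$ on $C$.

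The unipotent group $V$ translates each fibre, so $V\subset N$ and $L$ has non-zero sections. If $C$ is affine, the torsor and $L$ are trivial. If $C=\PP^1$, then $L=\cO(n)$ with $n\geq0$, and the torsor is trivial since $H^1(\PP^1,L)=0$. The coefficients of the transformations in $G$ are regular functions on $G$ and the degrees are bounded. As $G$ is faithful, it is a closed subgroup of a group of automorphisms of bounded degree.

Conversely, the normal subgroup $N^\circ$ is transitive on some fibre, hence on every fibre.\B

\begin{all}{\bf Proposition:}\label{two}
The following are equivalent:
\begin{itemize}
\item[$i)$] $(G,\Omega)$ has two different rulings;
\item[$ii)$] $G$ is solvable and its unipotent radical is a transitive vector group;
\item[$iii)$] $(G,\Omega)\simeq(\ka^2\rtimes T,\A^2)$ for a subtorus $T$ of $\TT$.
\end{itemize}
\end{all}

\pf Let $V_1,V_2$ define different rulings. By Proposition \ref{bundle} both groups are commutative of exponent $p$. The connected group $[V_1,V_2]\subset V_1\cap V_2$ has finite orbits and is therefore trivial. So $W=V_1V_2$ is a transitive vector group, it acts freely, and $\dim V_i=1$. Then $G=W\rtimes H$ for a smooth connected stabilizer $H$. The characters of $H$ on $V_1$ and $V_2$ have no common kernel, so $H$ is a torus. This gives $ii)$.

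Assume $ii)$ and write $G=W\rtimes H$ with $\Omega=W$ and $H$ a torus. The module $M=\mathrm{Hom}(W,\Ga)$ is free of rank $2$ over the ring $\ka[F]$ of additive polynomials. It is graded by the characters of $H$, and $F$ multiplies degrees by $p$. Write $M=M_0\oplus M'$, where $M_0$ is the part of degree zero. Both summands are free, and homogeneous lifts of a basis of $M'/FM'$ form a basis of $M'$. So $M$ has a homogeneous basis, which gives the coordinates required in $iii)$. Finally, $iii)$ clearly implies $i)$.\B

\paragraph{$\bf\S2.$} Let $\cU$ be the group of all maps $\sigma=(t,f):(x,y)\mapsto(x+t,y+f(x))$ with $f\in\ka[x]$. Writing $f^t$ for $f(x+t)$, we have
$$(t,f)(t',f')=(t+t',\,f^{t'}+f').$$
An {\it algebraic subgroup} of $\cU$ is a closed subgroup in which the degree of $f$ is bounded. We call it {\it full} if $t$ takes all values on it. In this section we determine the full algebraic subgroups.

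Let $\Lambda$ be the set of non-negative elements of $\Z[1/p]$, and write $m=\sum_{i\in\Z}m_ip^i$ for the $p$-adic expansion of $m\in\Lambda$. Let $P=\bigoplus_{m\in\Lambda}\ka x^m$ be the perfect closure of $\ka[x]$. The Hasse derivatives are defined by $f^t=\sum_{m\in\Lambda}(\partial_mf)\,t^m$. They span a commutative algebra, generated by the operators $u_i=\partial_{p^i}$, and
\begin{equation}\label{u}
u_i\,x^m=m_i\,x^{m-p^i},\qquad u_i\,\partial_m=(m_i+1)\,\partial_{m+p^i}.
\end{equation}
The Frobenius map $F:f\mapsto f^p$ is bijective on $P$, and it satisfies $F\lambda=\lambda^pF$ for $\lambda\in\ka$ and $F\partial_m=\partial_{pm}F$. With these rules we form the rings
$$R=\ka[F,F^{-1}],\qquad\cA=\bigoplus_{m\in\Lambda}R\,\partial_m .$$
Then $P$ is a left $\cA$-module, $\ka$ is a submodule, and $\cA$ commutes with translations. For $a=\sum r_m\partial_m$ and $f=\sum f_mx^m$ we have
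\begin{equation}\label{ev}
(af)(0)=\sum r_m(f_m).
\end{equation}

\begin{all}{\it Remark}\label{dual}{\rm: The ring $R$ is a left and right principal ideal domain. The $R$-module $\ka$ is divisible, hence injective. Taking annihilators is a bijection between the closed subgroups of $\ka^q$ and the left submodules of $R^q$, and the dimension of a subgroup is the corank of its annihilator. This is the duality of \cite[IV, \S3.6]{DG}, with $F$ inverted because our subgroups are reduced.}
\end{all}

Put $\cE=\cA\oplus P/\ka$. We think of $\eps=(a,g)\in\cE$ as the equation $a\,y=g$, with $g$ given up to a constant. For $\sigma=(t,f)\in\cU$ put
$$\langle\eps,\sigma\rangle=af-(g^t-g)\in P .$$
This is the amount by which $\sigma$ changes the expression $a\,y-g$. The pairing is $\cA$-linear in $\eps$, and for $\sigma'=(t',f')$ it satisfies
\begin{equation}\label{coc}
\langle\eps,\sigma\sigma'\rangle=\langle\eps,\sigma\rangle^{t'}+\langle\eps,\sigma'\rangle .
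\end{equation}
So the annihilator $\Sigma(U)$ of a subgroup $U\subset\cU$ is a submodule of $\cE$, and the annihilator $U(\Sigma)$ of a submodule $\Sigma\subset\cE$ is a subgroup of $\cU$.

We call a submodule $\Sigma\subset\cE$ a {\it system} if
\begin{itemize}
\item[(S1)] $\Sigma$ contains no element $(0,g)$ with $g\ne0$;
\item[(S2)] $(u_i,0)\in\Sigma$ for all $i<0$ and for all sufficiently large $i$.
\end{itemize}
Thus a system is the graph of an $\cA$-linear map $\gamma:I\to P/\ka$, where $I$ is a left ideal of $\cA$. If (S2) holds for $i\geq r$ and $q=p^r$, then $I$ contains
$$J_q=\bigoplus_{m\notin\{0,1,\dots,q-1\}}R\,\partial_m,$$
and $\gamma$ vanishes on $J_q$. Since $\cA/J_q\simeq R^q$, a system is given by $q$ and at most $q$ further equations.

\begin{all}{\bf Proposition:}\label{galois}
The maps $U\mapsto\Sigma(U)$ and $\Sigma\mapsto U(\Sigma)$ are mutually inverse bijections between the full algebraic subgroups of $\cU$ and the systems. If $U$ corresponds to $(I,\gamma)$, then
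$$N=\{f\in\ka[x]:If=0\},\qquad I=\{a\in\cA:aN=0\},\qquad\dim N=\mathrm{rank}_R\,\cA/I .$$
\end{all}

\pf Let $U$ be a full algebraic subgroup, with $\deg f<q=p^r$ on $U$. Then $\Sigma(U)$ satisfies (S2). It satisfies (S1) because an element of $P$ invariant under all translations is constant. Let $I$ be the annihilator of $N$ in $\cA$. The group $N$ is normal in $U$, hence invariant under translations. So $aN=0$ as soon as $(af)(0)=0$ for all $f\in N$. By (\ref{ev}) and Remark \ref{dual}, $N$ is therefore the set of solutions of $I$, and $\dim N$ is the rank of $\cA/I$.

Let $a\in I$. For $(t,f)\in U$, the element $c(t)=af$ depends only on $t$, and
$$c(t+t')=c(t)^{t'}+c(t').$$
Put $g(t)=c(t)(0)$. A $p$-power of this function is regular on $U$ and constant on the cosets of $N$. Since $U/N\to\Ga$ is a bijective homomorphism, a further $p$-power is a polynomial in $t$. So $g\in P$. Evaluating the last identity at $x=0$ gives $c(t)(t')=g(t+t')-g(t')$, that is, $c(t)=g^t-g$. Hence $(a,g)\in\Sigma(U)$, and the projection of $\Sigma(U)$ to $\cA$ is exactly $I$. It follows that $U(\Sigma(U))$ contains $U$ and meets $\ka[x]$ in $N$. As $U$ is full, the two groups are equal.

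Conversely, let $\Sigma=(I,\gamma)$ be a system, with $q$ as above. Then $\deg f<q$ on $U(\Sigma)$, and $U(\Sigma)$ is closed. To see that it is full, fix $t\in\ka$. The map $\phi(a)=\gamma(a)^t-\gamma(a)$ is a well defined $\cA$-linear map $I\to P$ which vanishes on $J_q$. Since $\ka$ is an injective $R$-module, the $R$-linear map $a\mapsto\phi(a)(0)$ extends from $I/J_q$ to $\cA/J_q$. Let $f_m$ be the value of the extension at $\partial_m$, and put $f=\sum_{m=0}^{q-1}f_mx^m$. By (\ref{ev}) we have $(af)(0)=\phi(a)(0)$ for all $a\in I$. Applying this to the elements $\partial_ma$ shows that $af$ and $\phi(a)$ have the same coefficients. So $(t,f)\in U(\Sigma)$.

Finally, $U(\Sigma)\cap\ka[x]$ is the set of solutions of $I$, and its annihilator is $I$ by Remark \ref{dual}. Thus $\Sigma(U(\Sigma))$ contains $\Sigma$ and has the same projection to $\cA$. By (S1) the two are equal.\B

We write $N(\Sigma)$ for the set of solutions of $I$. We call a system {\it connected} if
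\begin{itemize}
\item[(S3)] $\eps\in\cE$ and $F\eps-\eps\in\Sigma$ imply $\eps\in\Sigma$.
\end{itemize}

\begin{all}{\bf Proposition:}\label{conn}
The group $U(\Sigma)$ is connected if and only if $\Sigma$ is connected.
\end{all}

\pf Put $U=U(\Sigma)$. If $F\eps-\eps\in\Sigma$, then $\langle\eps,\sigma\rangle\in{\mathbb F}_p$ for all $\sigma\in U$, and the fibres of this function are closed. If $U$ is connected, the function vanishes, so $\eps\in\Sigma$.

If $U$ is not connected, it has a closed normal subgroup $U_1$ of index $p$, which is again full. By Proposition \ref{galois} there is an $\eps\in\Sigma(U_1)\setminus\Sigma$. Let $\sigma\in U$ and $\sigma'=(t',f')\in U_1$, and write $\sigma\sigma'=\sigma''\sigma$ with $\sigma''\in U_1$. Then (\ref{coc}) gives $\langle\eps,\sigma\rangle^{t'}=\langle\eps,\sigma\rangle$, so $\langle\eps,\sigma\rangle$ is constant. Hence $\sigma\mapsto\langle\eps,\sigma\rangle$ is a non-zero homomorphism $U/U_1\to\ka$, with image $\lambda{\mathbb F}_p$ say. The element $\lambda^{-1}\eps$ violates (S3).\B

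\begin{all}{\it Remark}\label{change}{\rm: Conjugation by the map $(x,y)\mapsto(x,y+h(x))$, $h\in\ka[x]$, sends $(t,f)$ to $(t,f+h^t-h)$. It therefore replaces $\gamma(a)$ by $\gamma(a)+ah$. We call this the {\it shift by $h$}.

Conjugation by $\tau=(\alpha,\beta)\in\TT$ sends $(t,f)$ to $(\alpha t,\beta f(x/\alpha))$. Define a $\ka$-linear map $\tau^*$ on $\cE$ by
$$\tau^*(F^s\partial_m,0)=(\beta\alpha^{-m})^{p^s}(F^s\partial_m,0),\qquad\tau^*(0,x^j)=\alpha^j(0,x^j).$$
Then $\langle\eps,\tau\sigma\tau^{-1}\rangle(x)=\langle\tau^*\eps,\sigma\rangle(x/\alpha)$, whence $U(\tau^*\Sigma)=\tau^{-1}U(\Sigma)\tau$. So a subtorus $T\subset\TT$ normalizes $U(\Sigma)$ precisely if $\Sigma$ is spanned by eigenvectors of $T$. Such a system is called {\it $T$-homogeneous}.}
\end{all}

\paragraph{$\bf\S3.$} We now treat the three bundles in turn. The maps (\ref{J}) with $\deg f\le d$ form a connected solvable group with maximal torus $\TT$. A connected subgroup is therefore conjugate to a group $U\rtimes T$ with $T\subset\TT$ and $U\subset\cU$ connected. It is transitive on the base precisely if $U$ is full. By \S2 we obtain

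\begin{all}{\bf Proposition:}\label{affine}
Up to conjugacy, the connected algebraic groups of maps {\rm(\ref{J})} which are transitive on the base are the groups $U(\Sigma)\rtimes T$, where $T$ is a subtorus of $\TT$ and $\Sigma$ is a connected $T$-homogeneous system.\B
\end{all}

For a subgroup $G$ of $\Gamma_n$, let $G_\infty$ be the stabilizer of the fibre over $x=\infty$. It consists of maps (\ref{J}). We call a system {\it $n$-symmetric} if $N(\Sigma)$ lies in $\ka[x]_n$ and is invariant under $f(x)\mapsto x^nf(-1/x)$.

\begin{all}{\bf Proposition:}\label{proj}
Let $T$ be $T_n$ or $\TT$, and let $\Sigma$ be a connected, $T$-homogeneous, $n$-symmetric system. There is exactly one subgroup $G=G(n,T,\Sigma)$ of $\Gamma_n$ which is transitive on $\PP^1$ and has $G_\infty=U(\Sigma)\rtimes T$. It is connected. Every connected subgroup of $\Gamma_n$ which is transitive on $\PP^1$ is conjugate to one of these groups.
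\end{all}

\pf Put $N=N(\Sigma)$ and $Q=S_nT$, and let $B=Q_\infty$. For $m>n$ we have $\partial_m\in I$. The $T_n$-weight $n-2m$ of $\partial_m$ is negative, whereas all weights of $P/\ka$ are positive. So $\gamma(\partial_m)=0$, and $U(\Sigma)\subset\Gamma_n$. The group $N$ is invariant under $B$ and under the Weyl element, hence under $Q$.

Consider the vector group $W=\ka[x]_n/N$ and the group $E=W\rtimes Q$. The image $B'$ of $U(\Sigma)\rtimes T$ in $E$ maps bijectively onto $B$. The groups $G$ we are looking for are the inverse images of the closed subgroups of $E$ which contain $B'$ and map bijectively onto $Q$. We may compose the action of $Q$ on $W$ with a power of the Frobenius endomorphism of $Q$, since this changes neither the abstract group $E$ nor its closed subsets. In this way we arrange that $B'\to B$ is an isomorphism.

Now $E/B'\to Q/B=\PP^1$ is a principal $W$-bundle. It is trivial because $H^1(\PP^1,\cO)=0$. As $W$ is affine, the complete irreducible curves in $E/B'\simeq W\times\PP^1$ are the constant sections. The group $E$ permutes them, and $W$ does so sharply transitively. Let $S$ be the stabilizer of the section through the base point. Then $S$ is closed, contains $B'$ and maps bijectively onto $Q$. If $S'$ is another such subgroup, then $S'/B'$ is a complete curve. So the $S'$-orbit of the base point is the same section, and $S'=S$. This proves existence and uniqueness. The group $G$ is connected because $G_\infty$ and $G/G_\infty$ are.

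Finally, let $G\subset\Gamma_n$ be connected and transitive on $\PP^1$. Its image in $S_nZ$ is $S_n$ or $S_nZ$. The parabolic subgroup $G_\infty$ is connected, and it is conjugate in $(\Gamma_n)_\infty$ to some $U(\Sigma)\rtimes T$ with $T=T_n$ or $\TT$. Since $N$ is normal in $G$, the system is $n$-symmetric.\B

A connected group of maps (\ref{Jm}) has $j=0$ and preserves each of the points $x=0$ and $x=\infty$. So it is conjugate to a group $N\rtimes T$, where $T\subset\TT$ and $N$ is a connected algebraic subgroup of $\ka[x,x^{-1}]$ normalized by $T$. It is transitive on the base if and only if $T=\TT$ or
$$T=T(e_1,e_2)=\{(s^{e_1},s^{e_2}):s\in\ka^*\},\qquad e_1>0,\quad\gcd(e_1,e_2)=1 .$$

\begin{all}{\bf Lemma:}\label{stable}
The connected algebraic subgroups of $\ka[x,x^{-1}]$ normalized by $\TT$ are the spans of finitely many monomials. Those normalized by $T(e_1,e_2)$ are the finite direct sums of groups
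$$N_\mu=\Big\{\sum_jc_j^{\,p^{s_j}}x^j:(c_j)\in W_\mu\Big\}$$
and possibly, if $e_1=1$, of $\ka x^{e_2}$. Here $\mu$ runs through the integers prime to $p$, the index $j$ runs through the integers for which $e_2-e_1j$ has the form $\mu p^{s_j}$, and $W_\mu$ is any finite-dimensional linear space of finitely supported families $(c_j)$.
\end{all}

\pf Let $\xi_j$ be the coefficient of $x^j$. By Remark \ref{dual}, a subgroup is normalized by $T$ precisely if its annihilator in $\bigoplus R\xi_j$ is spanned by eigenvectors. The element $F^s\xi_j$ has weight $(\beta\alpha^{-j})^{p^s}$. On $\TT$ these weights are pairwise different. On $T(e_1,e_2)$, the powers of $F$ identify all components of weight $\mu p^s$ with the one of weight $\mu$, which consists of the linear forms in the $c_j=F^{-s_j}\xi_j$. The component of weight zero is $R\xi_{e_2}$ if $e_1=1$, and is zero otherwise. The only connected subgroups of $\ka x^{e_2}$ are $0$ and the whole line.\B

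Large classes of systems can be written down at once. Call a finite set $\Delta$ of non-negative integers {\it closed} if lowering a $p$-adic digit of one of its elements always gives an element of $\Delta$. By (\ref{u}) this means that $N_\Delta=\bigoplus_{m\in\Delta}\ka x^m$ is invariant under translations.

\begin{all}{\bf Proposition:}\label{explicit}
\begin{itemize}
\item[$a)$] The $\TT$-homogeneous systems are those with $\gamma=0$ and $N=N_\Delta$, $\Delta$ closed. Such a system is $n$-symmetric if and only if $\Delta=n-\Delta$.
\item[$b)$] The $Z$-homogeneous systems are those with $\gamma=0$ and $N$ a linear subspace. They correspond to the ideals of $\ka[u_0,u_1,\dots]/(u_i^p)$ containing almost all $u_i$.
\item[$c)$] For a connected $T(e_1,e_2)$-homogeneous system, $N$ has the form given in Lemma \ref{stable}. In particular $N=N_\Delta$, unless two different exponents $j,j'$ occurring in $N$ satisfy $e_2-e_1j=p^s(e_2-e_1j')$ for some $s$.
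\item[$d)$] The systems with $N=N_\Delta$ are given by $I=\bigoplus_{m\notin\Delta}R\partial_m$ and
$$\gamma(\partial_m)=\sum_{d>m}\lambda^d_m\,x^{d-m}.$$
Here finitely many $d\in\Lambda$ occur, $\lambda^d_m=0$ unless $m$ is an integer outside $\Delta$, and for these $m$
\begin{equation}\label{rec}
(d-m)_i\,\lambda^d_m=(m_i+1)\,\lambda^d_{m+p^i}\qquad(i\in\Z,\ p^i<d-m).
\end{equation}
Such a system is connected. It is $T(e_1,e_2)$-homogeneous if and only if no $d$ other than $e_2/e_1$ occurs.
\end{itemize}
\end{all}

\pf For $T=\TT$ or $Z$, no weight of $\cA$ is a weight of $P/\ka$. So a homogeneous system has $\gamma=0$. For $\TT$ the weights of the $F^s\partial_m$ are pairwise different, which gives $a)$. For $Z$ the weight of $F^s\partial_m$ determines only $s$, so $I$ is generated by an ideal of $\bigoplus\ka\partial_m$. This gives $b)$.

In $c)$, the torus acts on $U(\Sigma)/N^\circ\simeq\Ga$ by a non-trivial character and centralizes the finite subgroup $N/N^\circ$. So $N$ is connected and Lemma \ref{stable} applies.

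In $d)$, the ideal $I$ is the annihilator of $N_\Delta$. An $R$-linear map $\gamma$ is $\cA$-linear if and only if $u_i\gamma(\partial_m)=\gamma(u_i\partial_m)$ for all $i$ and all $m\notin\Delta$. Condition (S2) says that $\gamma(\partial_m)=0$ for non-integral and for large $m$. Comparing coefficients modulo constants by means of (\ref{u}) gives (\ref{rec}). The group $U(\Sigma)$ is connected because $N_\Delta$ is. The last assertion follows by comparing the weights $e_2-e_1m$ and $e_1(d-m)$.\B

The sets $\Delta$ with $\Delta=n-\Delta$ describe the $\GL_2$-submodules of $\ka[x]_n$. They are enumerated by carry patterns in \cite{Doty}.

\paragraph{$\bf\S4.$} It remains to consider the affine groups without a ruling.

\begin{all}{\bf Proposition:}\label{unruled}
If $G$ is affine and there is no ruling, then $(G,\Omega)$ is isomorphic to exactly one of the following:
\begin{enumerate}
\item $\Gm^2$ acting on itself;
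\item $\PGL_3$ on $\PP^2$, or $\ka^2\rtimes\SL_2$ or $\ka^2\rtimes\GL_2$ on $\A^2$;
\item $\PGL_2\times\PGL_2$ on $\PP^1\times\PP^1$, or $\PGL_2\times\Gm$ on $\PP^1\times\Gm$;
\item $\PGL_2$ acting by $g\mapsto(g,g^{(q)})$ on $\{(x,y)\in\PP^1\times\PP^1:y\ne x^q\}$, where $q=p^r$, $r\ge0$, and $g^{(q)}$ is the Frobenius twist;
\item $\PGL_2$ on the binary quadratic forms with distinct roots, up to scalars;
\item $S_n$ or $S_nZ$ on $\cO(n)$ minus the zero section, $n\ge1$;
\item for $p=2$, the group $\PGL_2$ on $\PP({\mathfrak{sl}}_2)$ minus the nilpotent conic and the point of scalar matrices.
\end{enumerate}
\end{all}

\pf The surface $\Omega$ is unirational, so it is rational by (R1) and L\"uroth's theorem. We use the theorem of Enriques, which holds in every characteristic \cite{Fong}: a connected algebraic group acting on a rational surface is birationally conjugate to a group of automorphisms of $\PP^2$ or of a Hirzebruch surface ${\sf F}_n$. (One contracts $(-1)$-curves on a smooth equivariant completion.) Then $\Omega$ is the open orbit in that surface. We have $\mathrm{Aut}^\circ({\sf F}_0)=\PGL_2\times\PGL_2$, and $\mathrm{Aut}({\sf F}_n)=\Gamma_n$ for $n\ge1$.

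Suppose first that $G$ acts on ${\sf F}_n$. If the unipotent radical were not trivial, then either the connected kernel of its action on the base would define a ruling, or the radical would have dimension $1$ and define a ruling itself. So $G$ is reductive. A torus gives case 1, so assume that $G$ is not a torus.

Let $n=0$. If the derived group contains one of the two factors, we get case 3. Otherwise it has type $A_1$ and projects onto both factors, so it equals $G$. The two projections are conjugate to powers of the Frobenius map, and we get case 4.

Let $n\ge1$. Then $G$ is transitive on $\PP^1$. The finite normal subgroup $N$ is central, hence fixed by $S_n$, hence zero. By Proposition \ref{proj} we may take $G=G(n,T,\Sigma)$ with $I=\cA$. The system is determined by $h=\gamma(1)$. If $h=0$, we get case 6. Otherwise homogeneity forces $T=T_n$ and $h=\lambda x^{n/2}$. For even $n$ a shift removes $h$. For odd $n$ we must have $p=2$, and (S2) requires $u_{-1}h=\lambda x^{(n-1)/2}$ to be constant. So $n=1$, and we may scale $\lambda$ to $1$. Thus there is just one further conjugacy class of non-commutative reductive subgroups, and it occurs for $p=2$, $n=1$. The group in case 7 fixes a point of the plane but no line, so it represents this class.

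Now let $G\subset\PGL_3$. If $G$ fixes a point, we pass to ${\sf F}_1$. If $G$ is irreducible, it is $\PGL_3$, or else $p\neq2$ and $G$ is the group in case 5. Otherwise $G$ is a group of affine maps of $\A^2$ with linear part $\SL_2$ or $\GL_2$. Its translation subgroup is then $\ka^2$ or $0$, and the first possibility gives case 2. In the second, the dual group is reductive and fixes a point but no line. By the preceding paragraph $p=2$ and $G$ is unique up to conjugacy. So it is the group in case 5, which for $p=2$ fixes the line of squares and no point.

None of the listed groups has a ruling. If $\dim G\ne3$, the entries are separated by $\dim G$ and the Picard group of $\Omega$, which is $\Z/n$ in case 6. If $\dim G=3$, a stabilizer is a torus in case 4, the normalizer of a torus in case 5, and contains $\Ga$ in cases 6 and 7. In case 4 the two projections are the only invariant fibrations, and the groups induced on their bases are related by an isogeny of degree $q^3$. In case 7 the Picard group is $\Z/2$ and the spectrum of $\ka[\Omega]$ is smooth, whereas in case 6 with $n=2$ this spectrum is a quadric cone.\B

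\paragraph{$\bf\S5.$} Putting together Propositions \ref{nonaff}, \ref{bundle}, \ref{two}, \ref{affine}, \ref{proj}, \ref{unruled} and Lemma \ref{stable}, we arrive at the classification.

\begin{all}{\bf Main Theorem:}\label{main}
Over an algebraically closed field of characteristic $p>0$, the homogeneous surfaces are, up to isomorphism, precisely the following:
\begin{itemize}
\item[{\rm A.}] a non-affine connected commutative group of dimension $2$ acting on itself, or one of $(E\times\Aff,E\times\A^1)$ and $(E\times\PGL_2,E\times\PP^1)$ with $E$ an elliptic curve;
\item[{\rm B.}] the groups of Proposition \ref{unruled};
\item[{\rm C.}] $\ka^2\rtimes T$ on $\A^2$, where $T$ is a subtorus of $\TT$;
\item[{\rm D.}] $U(\Sigma)\rtimes T$ on $\A^2$, where $T$ is a subtorus of $\TT$ and $\Sigma$ is a connected $T$-homogeneous system such that $\dim N(\Sigma)>0$ and $U(\Sigma)$ is not a vector group;
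\item[{\rm E.}] $G(n,T,\Sigma)$ on $\cO(n)$, where $n\ge0$, $T$ is $T_n$ or $\TT$, and $\Sigma$ is a connected, $T$-homogeneous, $n$-symmetric system with $\dim N(\Sigma)>0$;
\item[{\rm F.}] $N\rtimes T$ on $\Gm\times\A^1$, where $T$ is $\TT$ or $T(e_1,e_2)$, and $N\ne0$ is as in Lemma \ref{stable}.\hfill$\Box$
\end{itemize}
\end{all}

We now ask when two entries are isomorphic. The groups of type A are the non-affine ones, those of type B have no ruling, and those of type C have more than one. Those of types D, E and F have exactly one ruling, with base $\A^1$, $\PP^1$ and $\Gm$ respectively. So the six types are disjoint. Type A needs no comment and type B was settled in \S4. In type C the torus is determined by its action on the tangent plane at a fixed point.

In the other types an isomorphism $\Phi:(G,\Omega)\to(G',\Omega')$ preserves the ruling, so it is an isomorphism of bundles. In type F, write $\Phi$ as a map (\ref{Jm}) with $f=0$ followed by a shift. A shift changes neither $N$ nor the multipliers $(\alpha,\beta)$ of the elements of the group. So the first factor already carries $(N,T)$ to $(N',T')$.

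In types D and E we are free to multiply $\Phi$ by elements of $G'$. In type E we have $n=n'$, and we may assume that $\Phi$ fixes the fibre over $\infty$. In both types $\Phi$ then has the form (\ref{J}), and by conjugacy of maximal tori we may assume that it carries $T$ to $T'$. Since the multipliers of (\ref{J}) define a homomorphism to the commutative group $\TT$, we get $T=T'$, and $\Phi$ centralizes $T$. The centralizer of $T$ in $U(\Sigma')$ induces all translations of $x$ that commute with $T$. So we may also assume that $t=0$ in (\ref{J}). Thus $\Phi$ is the product of an element of $\TT$ and a shift centralizing $T$.

Conversely, such a product carries $U(\Sigma)\rtimes T$ to a group of the same form. In type E it lies in $\Gamma_n$, because $h$ is a multiple of $x^{n/2}$. By the uniqueness in Proposition \ref{proj} it then carries $G$ to the corresponding group. We have proved

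\begin{all}{\bf Theorem:}\label{iso}
Entries of different types are not isomorphic. Within one type, two entries are isomorphic precisely in the following cases:
\begin{itemize}
\item[{\rm A.}] the algebraic groups are isomorphic;
\item[{\rm B.}] the entries are equal;
\item[{\rm C.}] the tori agree up to an exchange of $x$ and $y$;
\item[{\rm D, E.}] $T=T'$, $n=n'$ in type {\rm E}, and $\Sigma'$ arises from $\Sigma$ by some $\tau^*$, $\tau\in\TT$,  and a shift by a polynomial $h$ with $h(\alpha x)=\beta h(x)$ for all $(\alpha,\beta)\in T$;
\item[{\rm F.}] a map $(x,y)\mapsto(\alpha x^{\pm1},\beta x^jy)$ carries $(N,T)$ to $(N',T')$.\hfill$\Box$
\end{itemize}
\end{all}

\begin{all}{\it Remark}\label{ex}{\rm: The following examples show how the list differs from Lie's.

$a)$ The $(2,2)$-groups of \cite{BDS} in characteristic $p$ are of type D, with $\dim T=1$ and $N=N_\Delta$ for $\Delta=\{0,p^l\}$. Their cocycles come from solutions of (\ref{rec}) for this one set $\Delta$.

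$b)$ Take $T=Z$ and $N=\ka+\ka\varphi$, where $\varphi$ is an additive polynomial of degree $p^r$. Then $\dim G=4$, and $G$ determines $\varphi$ up to $\varphi(x)\mapsto\beta\varphi(\alpha x)$. For $r\geq1$ this gives $r-1$ moduli.

$c)$ The maps $(x,y)\mapsto(x+s^p-s,\ y+sx+c)$ form a connected group with disconnected $N=\ka+{\mathbb F}_p\,x$. Its system contains the equation $(y')^p-y'=x$.

$d)$ Let $n=2p$ and $\Delta=\{0,p,2p\}$. The values $d=p$ and $\lambda_m^p=\frac1p\binom pm$, $0<m<p$, solve (\ref{rec}). The system contains the equation $y'=x^{p-1}$, which has no solution. The group $G(2p,T_{2p},\Sigma)$ has no Levi factor. Indeed, a Levi factor containing $T_{2p}$ would give a homogeneous extension of $\gamma$ to $\cA$, so that $\gamma(1)=\lambda x^p$ and $\gamma(\partial_1)=0$. This is the phenomenon familiar from $\SL_2$ over the Witt vectors of length $2$.

$e)$ Non-solvable groups also have moduli. Let $L\subset\ka[x]_{2p-2}$ be spanned by the monomials other than $x^{p-1}$. It is an $\SL_2$-submodule with trivial quotient. Put $q=p^2$ and $n=(2p-2)(1+q+\dots+q^{r-1})$, where $r\ge3$. Let $N_0\subset\ka[x]_n$ be spanned by the products $\prod_{i=0}^{r-1}f_i^{\,q^i}$ with all $f_i\in\ka[x]_{2p-2}$ and at least two $f_i$ in $L$. For $\lambda\in(\ka^*)^r$ put
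$$N_\lambda=N_0+\Big\{\sum_{j=0}^{r-1}\lambda_j\,f^{\,q^j}\prod_{i\ne j}x^{(p-1)q^i}:f\in L\Big\}.$$
This additive group is invariant under $S_n$, and it is not a linear space. By Theorem \ref{iso}, the group $N_\lambda\rtimes S_n$ determines $\lambda$ up to $\lambda_j\mapsto\beta c^{q^j}\lambda_j$ with $\beta,c\in\ka^*$. This leaves $r-2$ moduli.}
\end{all}

The intransitive groups are much simpler, and adding them completes the picture for the Cremona group.

\begin{all}{\bf Corollary:}
Let $G\neq1$ be a connected algebraic subgroup of $\mathrm{Bir}(\PP^2)$. If $G$ has a dense orbit, it is conjugate to a group of one of the types {\rm B}--{\rm F}. All these groups occur, and two of them are conjugate precisely in the cases of Theorem \ref{iso}.

Otherwise $G$ is conjugate to $Z$, to $\PGL_2$ acting on $y$ alone, to $N$ or to $N\rtimes Z$. Here $N\ne0$ is a connected algebraic subgroup of a finite-dimensional subspace of $\ka(x)$, and $N$ is linear in the last case. The group $N$ is unique up to $f(x)\mapsto r(x)f(\varphi(x))$ with $r\in\ka(x)^*$ and $\varphi\in\PGL_2$.
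\end{all}

\pf By Weil's regularization and the theorem of Enriques, $G$ is affine and acts on a rational surface $X$. The homogeneous surfaces of affine groups are rational, and an equivariant birational map between homogeneous surfaces is an isomorphism. This gives the first part.

If there is no dense orbit, $K=\ka(X)^G$ has transcendence degree $1$, so $K=\ka(x)$ by L\"uroth's theorem. This field is algebraically closed in $\ka(X)$, so it is also the field of invariants of a Borel subgroup. By (R1) we have $\ka(X)=K(y)$. We obtain a homomorphism $G_K\to\PGL_{2,K}$ which is injective on $G(\ka)$.

If $G$ is not solvable, this homomorphism is surjective. The radical and all but one of the simple factors then act trivially, so $G$ has type $A_1$. An isogeny from $\SL_2$ to $\PGL_2$ over $K$ is conjugate over $K$ to a constant one, and we get $\PGL_2$ acting on $y$.

If $G$ is solvable, the split group $G_K$ fixes a $K$-point of the line, which we move to $y=\infty$. The unipotent radical $N$ then acts by translations. A maximal torus acts faithfully through its multiplier, so it is trivial or conjugate to $Z$. Finally, a map conjugating two such groups with $N\neq0$ preserves $K$ and the unique fixed point $y=\infty$ of $N$. This gives the last assertion.\B

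\end{document}
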